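# Fully Dynamic $k$-Center with Outliers in $\tilde O(k)$ Update Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a fully dynamic $(2+\epsilon)$-approximation for $k$-center with $z$ outliers in general metric spaces. It opens at most $k$ centers, discards at most $(1+\epsilon)z$ points, and has expected amortized update time $\tilde O(1+k^2/(k+z))$, which is $\tilde O(k)$ for every $z$. The best earlier results known to us have ratio $4+\epsilon$ with update time $\tilde O(k^6)$, and ratio $14+\epsilon$ with update time $\tilde O(k^2)$. Improving the factor 2 is NP-hard, and we show that our update time is optimal up to polylogarithmic factors for every approximation ratio, even without deletions. We also obtain ratio $2+\epsilon$ while discarding only $z$ points.

## 1 Introduction

The $k$-center objective is very sensitive to noise, since one stray point can determine the optimum. The standard remedy, due to Charikar et al. [CKMN01], is to let the solution ignore a few points. The input is a set $U$ in a metric space with distance $d$, together with integers $k\ge1$ and $z\ge0$. We want a set $S\subseteq U$ of at most $k$ *centers* and a radius $R$, as small as possible, such that all but $z$ points $x\in U$ satisfy $d(x,S)\le R$. We write $\mathrm{opt}(U)$ for the optimal radius and call the ignored points *outliers*.

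In the static setting, a greedy algorithm has ratio 3 [CKMN01] and LP rounding has ratio 2 [CGK16, HPST19]. Any ratio below 2 is NP-hard already for $z=0$ [HN79]. We study the *dynamic setting*, in which the data changes over time. Without outliers this setting is well understood [CGS18, BEF+23, GS26]. In particular, Bateni et al. [BEF+23] achieve ratio $2+\epsilon$ with $\tilde O(k)$ update time. With outliers, the known bounds have been much weaker.

The model is as follows. The set $U$ starts empty, and each *update* inserts or deletes one point. The updates are fixed in advance by an oblivious adversary. The algorithm knows a bound $n\ge\max\{2,k,z\}$ on $|U|$, and all nonzero distances lie in a known range $[1,\Delta]$. It has *update time* $O(\lambda)$ if its expected total time on any $T\ge1$ updates is $O(T\lambda)$. Unless a query time is stated, it stores its solution explicitly after every update. The notation $\tilde O(\cdot)$ hides factors polynomial in $\log n$, $\log\Delta$ and $1/\epsilon$. "With high probability" means with probability $1-n^{-\gamma}$ after each fixed update, for any desired constant $\gamma$.

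**Our Contributions.** Our main result is that outliers cost nothing in the ratio or, up to polylogarithmic factors, in the update time.

**Theorem 1.1.** *For every $\epsilon\in(0,1)$ there is a dynamic algorithm with update time $\tilde O(1+k^2/(k+z))$ that maintains at most $k$ centers $S^*\subseteq U$ and a radius $R^*$. With high probability, $R^*\le(2+\epsilon)\,\mathrm{opt}(U)$ and all but $(1+\epsilon)z$ points of $U$ are within distance $R^*$ of $S^*$.*

The following lower bound, proved in Appendix D, matches this update time for all $k$ and $z$.

**Theorem 1.2.** *Let $\alpha\ge1$ and $k\ge40$. Suppose that an algorithm returns, with probability at least $2/3$, at most $k$ centers that are within distance $\alpha\cdot\mathrm{opt}(U)$ of all but $2z$ points. Then on some sequence of $100(k+z)$ insertions, with $\Delta=2\alpha$, it makes at least $k^2/40$ distance queries in expectation. That is, it makes $\Omega(k^2/(k+z))$ queries per update.*

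Chan, Lattanzi, Sozio and Wang [CLSW24] gave the first dynamic algorithm for general metrics whose update time is independent of $z$. It has ratio $14+\epsilon$ and update time $\tilde O(k^2)$. Biabani et al. [BHL+24] improved the ratio to $4+\epsilon$, with update time $\tilde O(k^6)$. Both algorithms discard up to $(1+\epsilon)z$ points, and [CLSW24] shows that some such slack is needed to avoid an amortized cost of $\Omega(z)$. Theorems 1.1 and 1.2 settle the ratio and the dependence on $k$ and $z$ for this problem. We note that our bound has $\mathrm{polylog}(n)$ factors, which these two do not.

The slack can be removed if we pay for $z$, either at update time or at query time.

**Theorem 1.3.** *The guarantee of Theorem 1.1 can be achieved with $z$ in place of $(1+\epsilon)z$, and with either*

*(a) update time $\tilde O((z+1)(k+z))$; or*

*(b) update time $\tilde O(k)$ and query time $\tilde O(k(k+z)(z+1)^2)$.*

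Our results also appear to be new in the static setting. Theorem 1.1 gives ratio $2+\epsilon$ with $k$ centers and $(1+\epsilon)z$ outliers in $\tilde O(nk)$ time, and Section 3.1 gives a 2-approximation with no slack and no linear program. We do not know whether the dependence on $z$ in Theorem 1.3 is optimal, and we do not handle adaptive adversaries. The paper contains no experiments.

**Our Techniques.** The greedy approach of [CKMN01] finds a dense ball and removes a larger concentric one, which loses in the ratio. Another approach repeatedly picks a random uncovered point and removes the ball of radius $2\,\mathrm{opt}$ around it. Such a point may be an outlier, and then a center is wasted. The known analyses therefore either discard $O(z\log n)$ points [BVX19] or open extra centers [BVX19, DYW19].

We run this random process until *every* point is covered, and only then keep the $k$ largest clusters. The process is the Pivot algorithm of Ailon, Charikar and Newman [ACN08]. We observe that the cluster led by any fixed point has expected size exactly 1, counting 0 when the point leads no cluster. Hence the clusters led by outliers hold at most $z$ points in expectation, and there are at most $k$ other clusters. The identity is elementary, and similar in spirit to the charging argument of [ACN08], but we have not seen it applied to outliers.

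To maintain these clusters, we use the key idea of the dynamic $k$-median algorithm of Bhattacharya, Costa, Lattanzi and Parotsidis [BCLP23]. Following Mettu and Plaxton [MP02], they keep $O(\log n)$ *layers* of geometrically decreasing size. Each layer samples centers, covers some points, and passes the rest to the next layer. A layer $U_i$ is rebuilt only after $\Omega(|U_i|)$ changes, and these changes pay for the $\tilde O(k|U_i|)$ rebuilding time.

Their laziness cannot be used as it stands. They replace a deleted center by another point of its cluster, which doubles the radius. They also send new points directly to the last layer, which breaks our identity. We therefore keep each layer exact and move the slack into the decision of *which layers are kept at all*. Each layer has a capacity. It is dropped when it grows to twice that capacity, and it is rebuilt once it fits again. When the guessed radius is large enough, all layers fit. Between rebuilds we repair a layer locally, as in dynamic algorithms for the random greedy maximal independent set [BDH+19, CZ19, BEF+23]. The closest of these is [BEF+23], which maintains the first $k+1$ points of that set. We also need the exact cluster sizes, so we give a self-contained construction.

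## 2 Preliminaries

We assume that a distance can be evaluated in $O(1)$ time. Fix a radius $R\ge0$. Two distinct points are *neighbors* if their distance is at most $R$. We let $N[x]$ consist of $x$ and its neighbors.

**Definition 2.1.** The set $U$ is *$R$-coverable* if it can be partitioned into a set $O$ of at most $z$ points and at most $k$ *parts* of diameter at most $R$. We let $\rho(U)$ be the smallest such $R$.

The triangle inequality gives $\rho(U)\le2\,\mathrm{opt}(U)$. If $U$ is $R$-coverable, a set without two neighbors has at most one point in each part, and so it has at most $k+z$ points.

Every point $x$ receives an independent *rank* $\pi(x)$ when it is inserted, drawn from the exponential distribution with mean 1. We assume that drawing and comparing ranks takes $O(1)$ time. Ranks are distinct almost surely.

## 3 Our Algorithm

In this section we only assume $z\le2n$. We fix a constant $c\ge8$ and a real $\bar z\ge z$, which is the number of points that we are willing to discard. We set
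$$K:=k+z,\qquad \eta:=1-\frac{z}{\lfloor\bar z\rfloor+1}\ \ge\ \frac1{z+1}.$$

### 3.1 The Static Algorithm

> **Algorithm 1** `StaticAlgo`$(U,R)$
> 1. $W\leftarrow U$.
> 2. While $W\ne\emptyset$: let $p$ be the point of lowest rank in $W$, and set $Z(p)\leftarrow N[p]\cap W$ and $W\leftarrow W\setminus Z(p)$.
> 3. Return the points $p$ with the $k$ largest sets $Z(p)$, or all of them if there are fewer than $k$.

We call each chosen $p$ a *pivot* and $Z(p)$ its *cluster*. For a point $x$ that is not a pivot, we set $Z(x):=\emptyset$. The *loss* is the total size of the clusters whose pivots are not returned. All other points are within distance $R$ of a returned pivot.

**Lemma 3.1.** *For every $x\in U$, we have $\mathbb E\,|Z(x)|=1$.*

*Proof.* Consider an iteration that starts with $x\in W$, and condition on the earlier iterations. The next pivot is uniform in $W$. With probability $1/|W|$ it is $x$, in which case $|Z(x)|=|N[x]\cap W|$. So this iteration contributes $|N[x]\cap W|/|W|$ to $\mathbb E|Z(x)|$.

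This is also the probability that $x$ is removed from $W$ in this iteration, because that happens exactly when the pivot lies in $N[x]$. Summing over the iterations, $\mathbb E|Z(x)|$ equals the expected number of times that $x$ is removed, which is 1. ∎

**Corollary 3.2.** *If $U$ is $R$-coverable, then the loss is at most $\bar z$ with probability at least $\eta$.*

*Proof.* Fix a partition as in Definition 2.1. No two pivots are neighbors, so at most $k$ pivots lie outside $O$. The $k$ largest clusters hold at least as many points as the clusters of these pivots. Hence the loss is at most $\sum_{o\in O}|Z(o)|$, which has expectation $|O|\le z$ by Lemma 3.1. The loss is an integer, so by Markov's inequality it exceeds $\bar z$ with probability at most $z/(\lfloor\bar z\rfloor+1)$. ∎

In particular, for any $R\ge\rho(U)$, one of $O((z+1)\log n)$ independent runs has loss at most $z$ with high probability. Binary search over the pairwise distances then gives a static 2-approximation.

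We now split the run of Algorithm 1 into layers. Let $L:=\lceil\log_2n\rceil$ and $q_i:=2^{i-L}$ for $0\le i\le L$. Define thresholds $t_0:=0$, $t_i:=q_i$ for $1\le i\le L$, and $t_{L+1}:=\infty$. *Layer $i$* consists of the following objects.

- The set $U_i$, which is $W$ after all pivots of rank below $t_i$ have been processed. Every point in it has rank at least $t_i$.
- The *sample* $S_i:=\{x\in U_i:\pi(x)<t_{i+1}\}$.
- The set $I_i$ of pivots in $S_i$. It is the unique subset of $S_i$ that contains a point $w\in S_i$ if and only if it contains no lower-ranked neighbor of $w$.
- For each $x\in U_i$, the point $\sigma_i(x)$ of lowest rank in $I_i\cap N[x]$, or $\bot$ if there is none.

Thus $U_0=U$, $U_{i+1}=\{x\in U_i:\sigma_i(x)=\bot\}$ and $U_{L+1}=\emptyset$. The cluster of $p\in I_i$ is $\sigma_i^{-1}(p)$. All these objects depend only on the current points and their ranks. Finally, we define
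$$D_i:=\frac{c\ln n}{q_i},\qquad M_i:=K D_i,\qquad s:=24cK\ln n,$$
and we call $M_i$ the *capacity* of layer $i$. The capacity halves from each layer to the next.

### 3.2 Our Dynamic Algorithm

We first describe a data structure for one radius $R$ and one choice of ranks, which we call a *copy*. A copy has a *frontier* $h\in\{0,\dots,L+1\}$. It stores the layers $i<h$ in full, including their cluster sizes, and it stores the set $U_h$. Sets are kept as doubly linked lists, with pointers from the points. The copy is *complete* if $h=L+1$.

**Invariant 3.3.** *For every $i<h$, the stored layer $i$ agrees with Section 3.1 and $|U_i|\le2M_i$. Moreover, either the copy is complete or $|U_h|>M_h$.*

**Preprocessing:** All layers are empty, and $h=L+1$.

**The repair subroutine:** Suppose that the points of a set $X$ enter or leave $U_i$. We use two operations. Each changes $I_i$ by one point and keeps $\sigma_i(x)$ equal to the lowest-ranked point of $I_i\cap N[x]$.

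- `Promote`$(w)$ adds $w$ to $I_i$ and scans $U_i$ to update $\sigma_i$.
- `Demote`$(w)$ removes $w$ from $I_i$ and scans $U_i$. For each $x$ with $\sigma_i(x)=w$, it recomputes $\sigma_i(x)$ by scanning $I_i$.

A point $w\in S_i$ is a *violator* if it is in $I_i$ and has a lower-ranked neighbor in $I_i$, or if it is outside $I_i$ and has no such neighbor. This can be read from $\sigma_i(w)$ in $O(1)$ time.

> **Algorithm 2** `RepairLayer`$(i,X)$
> 1. Call `Demote`$(w)$ for each $w\in I_i$ that leaves $U_i$.
> 2. Remove the leaving points from $U_i$ and $S_i$. Add the entering points to $U_i$, and to $S_i$ if their rank is below $t_{i+1}$. Compute their values $\sigma_i$ by scanning $I_i$.
> 3. While there is a violator: find the violator $w$ of lowest rank by scanning $S_i$, and demote it if $w\in I_i$ or promote it otherwise.
> 4. Return the points that entered or left $\{x\in U_i:\sigma_i(x)=\bot\}$.

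Processing $w$ in Line 3 fixes $w$ and does not affect whether a lower-ranked point is a violator. So the processed ranks strictly increase, and each point is processed at most once. At the end there is no violator, and hence $I_i$ is the correct set of pivots. We keep a counter for each cluster and a log of the modified points. These give the cluster sizes and the output of Line 4 at no extra asymptotic cost.

**Handling the insertion or deletion of a point $x$:** We pass the change down through the stored layers, and then advance the frontier as far as the capacities allow. To *build* layer $h$, we run Algorithm 2 on an empty layer with all of $U_h$ entering. Its output is $U_{h+1}$.

> **Algorithm 3** `Update`$(x)$
> 1. $X\leftarrow\{x\}$.
> 2. For $i=0,\dots,h-1$:
>    - If applying $X$ to $U_i$ gives more than $2M_i$ points, then layer $i$ *overflows*. Apply $X$ to $U_i$, discard everything else stored for layers $i$ and deeper, set $h\leftarrow i$, and stop.
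>    - Otherwise, $X\leftarrow$ `RepairLayer`$(i,X)$.
> 3. Apply $X$ to $U_h$.
> 4. While $h\le L$ and $|U_h|\le M_h$: build layer $h$ and set $h\leftarrow h+1$.

Algorithm 3 preserves Invariant 3.3 by construction. The rest of the analysis uses two lemmas, whose proofs are in Appendix B. Both concern the layers of Section 3.1, whether or not they are stored. We call the ranks *typical* for $U$ if the following hold for every $0\le i\le L$:

- **(T1)** $|N[x]\cap U_i|\le D_i$ for all $x\in U_i$.
- **(T2)** If $|U_i|\le2M_i$, then $|S_i|\le s$.

**Lemma 3.4.** *For any fixed $U$, the ranks are typical with probability at least $1-2n^{2-c}$.*

**Lemma 3.5.** *Fix an update. Let $X_i$ be the set of points that enter or leave $U_i$, and let $F_i$ be the number of points that enter or leave $I_i$. Then $\mathbb E|X_i|\le1$ and $\mathbb E F_i\le2q_i$ for every $0\le i\le L$.*

**Corollary 3.6.** *If $U$ is $R$-coverable and the ranks are typical, then the copy is complete.*

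*Proof.* Take a maximal subset of $U_i$ without two neighbors. It has at most $K$ points, and their sets $N[\cdot]$ cover $U_i$. By (T1), $|U_i|\le KD_i=M_i$. This holds for every $i\le L$, so Invariant 3.3 forces $h=L+1$. ∎

**Reporting a solution:** After each update, a complete copy finds its $k$ largest clusters by linear-time selection. It *accepts* if the loss is at most $\bar z$. We run $\lceil2c\ln n/\eta\rceil$ independent copies for each radius in
$$\mathcal R:=\{0\}\cup\{(1+\epsilon/2)^j:0\le j\le\lceil\log_{1+\epsilon/2}\Delta\rceil\}.$$
We let $R^*$ be the smallest radius with an accepting copy, and we let $S^*$ be the pivots that this copy selected. If no copy accepts, we report any one point and $R^*=\Delta$.

**Lemma 3.7.** *One copy has update time $O(K\log^3n)$.*

**Corollary 3.8.** *At all times, at most $\bar z$ points are farther than $R^*$ from $S^*$. After each fixed update, $R^*\le(1+\epsilon/2)\rho(U)$ with probability at least $1-n^{-c}$. The update time is $O\big(K\log^4n\cdot\log(2\Delta)/(\epsilon\eta)\big)$.*

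*Proof.* The first statement follows from the acceptance rule. For the second, pick $R\in\mathcal R$ with $\rho(U)\le R\le(1+\epsilon/2)\rho(U)$. The current set $U$ is independent of the ranks. By Corollary 3.2, Lemma 3.4 and Corollary 3.6, each copy for $R$ accepts with probability at least $\eta-2n^{2-c}$. This is at least $\eta/2$, because $\eta\ge1/(2n+1)$ and $c\ge8$. So all of these copies fail with probability at most $n^{-c}$. The update time follows from Lemma 3.7 and the number of copies. ∎

Recall that $(1+\epsilon/2)\rho(U)\le(2+\epsilon)\,\mathrm{opt}(U)$. Taking $\bar z=z$ gives $\eta=1/(z+1)$ and proves Theorem 1.3(a). Taking $\bar z=(1+\epsilon)z$ gives $\eta\ge\epsilon/2$ and update time $\tilde O(k+z)$, which proves Theorem 1.1 when $z=\tilde O(k)$. Appendix A reduces larger $z$ to this case, and Appendix C proves Theorem 1.3(b). We are left with Lemma 3.7.

### 3.3 Proof of Lemma 3.7

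Call an update *typical* if the ranks are typical both before and after it. Any update takes $O(n^3)$ time. Indeed, it promotes or demotes each point at most once, at a cost of $O(n^2)$ each, and it does $O(n^2)$ other work per layer. By Lemma 3.4, atypical updates therefore contribute $O(n^{5-c})=O(1)$ to the expected time per update. From now on we only count the time spent in typical updates.

**Claim 3.9.** *Apart from building and discarding layers, an update takes $O(K\log^3n)$ expected time.*

*Proof.* Suppose that Line 2 of Algorithm 3 repairs layer $i$. Then both the old and the new $U_i$ have at most $2M_i$ points. By (T2), both samples have at most $s$ points, and so $|I_i|\le s$ throughout the repair.

Each point is promoted or demoted at most once, so there are exactly $F_i$ such operations. A promotion takes $O(M_i)$ time. A demotion of $w$ happens while $U_i$ is either the old set (Line 1) or the new set (Line 3), and in both cases $w\in U_i$. By (T1), at most $D_i$ points then have $\sigma_i(x)=w$. Thus a demotion takes $O(M_i+D_is)=O(D_is)$ time.

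Line 2 of Algorithm 2 takes $O(|X_i|s)$ time, and the searches for violators take $O((F_i+1)s)$ time. In total, the repair takes time
$$O\big((|X_i|+1)s+F_iD_is\big).$$
By Lemma 3.5, this has expectation $O(s+q_iD_is)=O(K\log^2n)$. Applying the changes to the frontier set, or to an overflowing layer $i$, takes $O(|X_i|)$ time. We sum over the $L+1$ layers and add $O(Ls)$ for selecting the largest clusters. ∎

**Claim 3.10.** *Over $T$ updates, building and discarding layers takes $O(TK\log^2n)$ expected time.*

*Proof.* When layer $j$ is built, we have $|U_j|\le M_j$. The build consists of at most $s$ promotions and no demotions, so it takes $O(M_js)$ time.

Initially all layers are stored. Hence each build of layer $j$ can be charged to the most recent overflow that discarded it, which occurred at some layer $i\le j$. An overflow is charged at most once for each $j$. Since the capacities halve, an overflow at layer $i$ is charged at most $\sum_{j\ge i}O(M_js)=O(M_is)$. This also covers the time to discard the layers.

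We pay for overflows in the way that [BCLP23] pays for rebuilds. When layer $i$ was last built, or at preprocessing, it had at most $M_i$ points. When it overflows, it has more than $2M_i$. So the updates in between satisfy $\sum|X_i|>M_i$. These intervals of updates are disjoint for different overflows of layer $i$.

The total time is therefore $O(s)$ times the sum of $|X_i|$ over all layers and all updates. By Lemma 3.5, this sum has expectation at most $T(L+1)$. ∎

Claims 3.9 and 3.10 together give Lemma 3.7.

## A Extension to Many Outliers

We complete the proof of Theorem 1.1 by uniform sampling, a standard tool for outlier problems [COP03]. Let
$$z_0:=48(c+2)\,k\ln n/\epsilon^2 .$$
If $z\le z_0$, we use Corollary 3.8 with $\bar z=(1+\epsilon)z$. Now suppose that $z>z_0$. We keep each inserted point independently with probability $z_0/z$, and we let $V\subseteq U$ be the set of kept points. We run the algorithm of Section 3 on $V$, with
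$$z':=\lfloor(1+\epsilon/4)z_0\rfloor\ \text{ in place of } z,\qquad\bar z:=(1+\epsilon/2)z_0 .$$
Then $z'\le2n$, $K=O(z_0)$ and $\eta\ge\epsilon/6$. The updates to $V$ are independent of the ranks, so Corollary 3.8 applies. Fix an update.

**The radius.** Let $O$ be the outlier set of a partition that attains $\rho(U)$. By the Chernoff bound, $|O\cap V|>z'$ with probability at most $e^{-\epsilon^2z_0/48}\le n^{-c}$. Otherwise, restricting the partition to $V$ shows that $V$ is $\rho(U)$-coverable with $z'$ outliers. Corollary 3.8 then gives $R^*\le(2+\epsilon)\,\mathrm{opt}(U)$ with probability at least $1-n^{-c}$.

**The number of outliers.** We may assume that $|U|>(1+\epsilon)z$. For each $S\subseteq U$ with $|S|\le k$, let $P_S$ consist of the $\lfloor(1+\epsilon)z\rfloor+1$ points of $U$ farthest from $S$. We break ties in a fixed way and take $d(x,\emptyset)=\infty$. The mean $\mu$ of $|P_S\cap V|$ is at least $(1+\epsilon)z_0$, so $\bar z\le(1-\epsilon/4)\mu$. Therefore
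$$\Pr\big[|P_S\cap V|\le\bar z\big]\le e^{-\epsilon^2z_0/32}\le n^{-(c+2)k}.$$
There are at most $n^{2k}$ sets $S$. So with probability at least $1-n^{-c}$, all of them satisfy $|P_S\cap V|>\bar z$.

On this event, suppose that more than $(1+\epsilon)z$ points of $U$ were farther than $R^*$ from $S^*$. Then all of $P_{S^*}$ would be, and hence so would more than $\bar z$ points of $V$. This contradicts Corollary 3.8.

**The update time.** An update reaches $V$ with probability $z_0/z$, and otherwise it takes $O(1)$ time. We create the copies when the first point is kept. In both cases, $z\le z_0$ and $z>z_0$, the update time is
$$O\Big(1+\frac{z_0^2}{z_0+z}\cdot\frac{\log^4n\cdot\log(2\Delta)}{\epsilon^2}\Big)=\tilde O\Big(1+\frac{k^2}{k+z}\Big).$$
This proves Theorem 1.1.

## B Proofs of Lemma 3.4 and Lemma 3.5

We view Algorithm 1 in continuous time. A point $x$ *rings* at time $\pi(x)$. If it is still in $W$ at that time, it becomes a pivot and $N[x]$ is removed from $W$. No point of $W$ has rung yet, and the ranks are memoryless. So, given the past, the points of $W$ ring independently at rate 1.

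### B.1 Proof of Lemma 3.4

Property (T1) is the usual degree reduction for the random greedy order [BFS12]. It is trivial for $i=0$, since $D_0\ge n$. Let $i\ge1$ and fix $x$. As long as $x\in W$ and $|N[x]\cap W|>D_i$, the point $x$ is removed at rate greater than $D_i$. Since $W$ only shrinks, (T1) can fail for $x$ only if this state lasts from time 0 to time $t_i$. That has probability at most $e^{-D_it_i}=n^{-c}$.

For (T2), condition on the process up to time $t_i$. Each point of $U_i$ then lies in $S_i$ independently, with probability at most $\min\{1,t_{i+1}-t_i\}\le2q_i$. If $|U_i|\le2M_i$, the mean of $|S_i|$ is at most $4q_iM_i=s/6$. The Chernoff bound gives $\Pr[|S_i|>s]\le2^{-s}\le n^{-c}$.

By a union bound, the total failure probability is at most $(L+1)(n+1)n^{-c}\le2n^{2-c}$. ∎

### B.2 Proof of Lemma 3.5

That an update changes at most one pivot in expectation is due to [CHK16]. We need a version for each layer, which we prove by a conservation argument like that of [BBD+26].

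Run the process on the old and the new point set, with the same ranks. At time $t$, let $A_t$ be the set of points that remain in both runs, and let $Y_t$ be the set of points that remain in exactly one. Let $f_t$ count the points that have so far become a pivot in exactly one run. Then $|Y_0|=1$ and $f_0=0$. The state changes in two ways.

- A point $x\in A_t$ rings. It becomes a pivot in both runs, and $N[x]$ is removed from both. So $|Y|+f$ decreases by $|N[x]\cap Y_t|$.
- A point $x\in Y_t$ rings. It leaves $Y$, and $f$ increases by one. Its neighbors in $A_t$ enter $Y$, and no other point does. So $|Y|+f$ increases by at most $|N[x]\cap A_t|$.

Each point rings at rate 1, so the drift of $|Y_t|+f_t$ is at most
$$\sum_{x\in Y_t}|N[x]\cap A_t|-\sum_{x\in A_t}|N[x]\cap Y_t|.$$
This is zero, because both sums count the pairs of neighbors between $A_t$ and $Y_t$. The process is a finite Markov chain, so $\mathbb E[|Y_t|+f_t]\le1$ for all $t$.

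Almost surely $X_i=Y_{t_i}$, which gives $\mathbb E|X_i|\le1$. Next, $f$ increases at rate $|Y_t|$. Hence, for $i<L$,
$$\mathbb EF_i=\int_{t_i}^{t_{i+1}}\mathbb E|Y_t|\,dt\le t_{i+1}-t_i\le2q_i .$$
For the last layer, $\mathbb EF_L\le\mathbb Ef_\infty\le1\le2q_L$. ∎

## C Proof of Theorem 1.3(b)

For $z=0$ the claim follows from part (a), so let $z\ge1$. The idea is to store only those layers that are unlikely to sample an outlier. Let $j$ be the largest index with $t_j\le1/(2z)$. Then $q_j>1/(4z)$, and $D_i\ge z$ for all $i\le j$.

For each $R\in\mathcal R$ we run $O(\log n)$ copies with $K:=k+1$. We modify them so that they start with $h=j$ and never advance the frontier beyond $j$. Invariant 3.3 now says that $h=j$ or $|U_h|>M_h$. The proof of Lemma 3.7 is unchanged, so the update time is $\tilde O(k)$.

**Answering a query:** Let $I:=I_0\cup\dots\cup I_{j-1}$. We consider each copy that has $h=j$, $|I|\le k$ and $|U_j|\le M_j$. Note that $M_j=O(kz\log n)$. We run Algorithm 1 on $U_j$ a total of $O(z\log n)$ times, with fresh ranks and with $k-|I|$ in place of $k$. We abort any run that finds more than $k+z$ pivots.

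If some run has loss at most $z$, then its output together with $I$ is a solution of radius $R$. We return the solution of smallest radius, or the default solution of Section 3.2 if there is none. The query takes $\tilde O(kz\cdot(k+z)\cdot z)$ time.

**Correctness:** Let $R\ge\rho(U)$, fix a partition as in Definition 2.1, and consider one copy. Suppose that its ranks are typical and that no point of $O$ has rank below $t_j$. This has probability at least $e^{-1/2}-2n^{2-c}>1/2$.

By (T1), each part has at most $D_i$ points in $U_i$. So $|U_i|\le kD_i+z\le M_i$ for all $i\le j$, and hence $h=j$. The pivots in $I$ avoid $O$, so they lie in distinct parts and $|I|\le k$. Each of these parts is contained in the set $N[\cdot]$ of its pivot and is therefore disjoint from $U_j$.

It follows that $U_j$ is $R$-coverable with $k-|I|$ parts and $z$ outliers. No run is aborted, and by Corollary 3.2 one of the runs has loss at most $z$ with high probability. Since there are $O(\log n)$ independent copies, the smallest $R\in\mathcal R$ with $R\ge\rho(U)$ yields a solution with high probability. ∎

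## D Lower Bound on the Update Time

We prove Theorem 1.2. Grunau and Rozhoň [GR22] give a static lower bound of the same form, $\Omega(nk^2/z)$, for clustering with many outliers. The proof below is self-contained and covers every $z\ge0$.

We insert $100(k+z)$ points, each with an independent uniform color from $\{1,\dots,k\}$. Two distinct points are at distance 1 if they have the same color, and at distance $2\alpha$ otherwise. This is a metric with $\mathrm{opt}(U)\le1$. So within radius $\alpha\cdot\mathrm{opt}(U)$, a center covers only points of its own color. Let $S$ be the final output, and let $Q$ be the expected number of distance queries.

**The output needs many colors.** A fixed set of $\lceil k/10\rceil$ colors contains at least $10(k+z)$ points in expectation. By the Chernoff bound, it contains at most $2z$ points with probability at most $e^{-1.25k}$. A union bound over at most $2^k$ sets shows that, except with probability $e^{-k/2}$, every such set contains more than $2z$ points. Hence $S$ has at least $0.9k$ distinct colors with probability at least $2/3-e^{-k/2}\ge0.6$.

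**Few colors are learned.** Condition on the random bits of the algorithm. We give it extra information by *revealing* the color of a point once the point takes part in a query with answer 1, or once it has taken part in at least $k/2$ queries. The other points are *hidden*.

The colorings consistent with a transcript are exactly those that agree with the revealed colors and give different colors to every pair with answer $2\alpha$. So, given the transcript and the colors of all other points, the color of a hidden point is uniform on a set of more than $k/2$ colors.

In particular, a query with a hidden endpoint has answer 1 with probability at most $2/k$. Thus the first rule reveals at most $4Q/k$ points in expectation. The second rule also reveals at most $4Q/k$ points in expectation, since each query involves two points.

**Conclusion.** Call $x\in S$ *lonely* if $S\setminus\{x\}$ has at least $0.9k-1$ distinct colors and the color of $x$ is not among them. If $S$ has at least $0.9k$ colors, then at least $0.8k$ of them occur exactly once in $S$, because $|S|\le k$. The points with those colors are lonely. On the other hand, a hidden point of $S$ is lonely with probability at most $(0.1k+1)/(k/2)\le1/4$.

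Comparing the two bounds on the expected number of lonely points, we get
$$0.6\cdot0.8k\le\frac{8Q}{k}+\frac k4 ,$$
and so $Q\ge k^2/40$. This is an average over the colorings, so the bound holds for some fixed coloring. ∎
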